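\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sc}{{\mathbb S}}
\newcommand{\So}{{\mathcal S_0}}
\newcommand{\Mol}{{\mathcal M}}
\newcommand{\Esp}{{\mathbf E}}
\newcommand{\esp}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{deff}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}

\title[The nodes of non-uniform wavelet decompositions]{A characterization of the
nodes of non-uniform wavelet decompositions for anisotropic Besov and
Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

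\begin{document}
\begin{abstract}
We determine which sets of translations can carry a wavelet decomposition of the
anisotropic Besov and Triebel-Lizorkin spaces. Let $A$ be an expansive matrix and
$\Lambda\subseteq\R^d$. Some bandlimited window, translated along $\Lambda$ and
dilated by the powers of $A$, decomposes all these spaces at once if and only if
$\Lambda$ is relatively separated and a finite union
$\Lambda\cup A\Lambda\cup\dots\cup A^N\Lambda$ is relatively dense. Sufficiency
for $N=0$ is a theorem of Cabrelli, Molter and Romero.

We also let each atom have its own real dilation parameter. Every well-spread
subset of the corresponding affine group, however sparse, admits a smooth
compactly supported window that decomposes any prescribed bounded range of spaces.

Both results rest on a substitute for Wiener's lemma: a wavelet system that is
stable in each H\"older-Zygmund space has a dual system of molecules of all orders.
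\end{abstract}
\maketitle

\section{Introduction}
Besov and Triebel-Lizorkin spaces measure how a distribution is spread over
positions and scales. In their anisotropic versions \cite{bo05,boho06,bo07} the
scales are the powers of an \emph{expansive} matrix $A\in\R^{d\times d}$, one
whose eigenvalues all have modulus greater than $1$. An atomic decomposition
makes this description discrete. We are interested in decompositions by systems
\begin{align*}
W(\psi,A,\Lambda):=\big\{\abs{\det A}^{-j/2}\psi(A^{-j}\cdot-\lambda)\ \big|\
j\in\Z,\ \lambda\in\Lambda\big\},
\end{align*}
where the set $\Lambda\subseteq\R^d$ is given and the window $\psi$ is to be found.

Call $\Lambda$ \emph{relatively separated} if it has a bounded number of points
in each unit cube, and \emph{relatively dense} if it meets every ball of some
fixed radius. Building on \cite{acm04}, Cabrelli, Molter and Romero \cite{cmr13}
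proved that under these two conditions there is a bandlimited $\psi$ for which
$W(\psi,A,\Lambda)$ decomposes all anisotropic Besov and Triebel-Lizorkin spaces.
Relative density enters their proof because each scale is sampled on its own. We
show that it is not necessary, since the holes of one scale can be filled by the
neighboring scales, and we find the exact condition that replaces it.

Most other work on irregular decompositions fixes the window and asks the nodes
to be dense enough. This is the case in coorbit theory \cite{fegr89} and in its
refinement by Romero, van Velthoven and Voigtlaender \cite{rvv21}, which yields
dual systems of molecules. The closest result of this kind is due to
Koppensteiner, van Velthoven and Voigtlaender \cite[Theorem 1.2]{kvv23}. It treats
anisotropic Triebel-Lizorkin spaces, including the quasi-Banach ones, and lets the
dilations be irregular as well, but the nodes must exceed a density threshold
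that depends on the window and on the space. Bui and Laugesen \cite{bula13} give
criteria that apply to specific windows on lattices. For prescribed nodes,
Kutyniok \cite{ku07} characterized the existence of frames of $L^2(\R)$ for
certain product sets, and Seip's density theorem \cite{se93} describes the frames
of Cauchy wavelets in the analytic Hardy space $H^2$. Necessary density conditions
for wavelet frames go back to \cite{heku03,suzh03,heku07}.

\subsection{Overview of the results}
We say that $\psi\in L^2(\R^d)$ is \emph{admissible} if
$\sum_{j\in\Z}\abs{\hat\psi((A^*)^j\xi)}^2$ is locally integrable on
$\R^d\setminus\{0\}$. Our main result is the following characterization.

\begin{theoA}
For an expansive matrix $A$ and a set $\Lambda\subseteq\R^d$, the following
statements are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is relatively separated, and
$\Lambda\cup A\Lambda\cup\dots\cup A^N\Lambda$ is relatively dense for some $N\ge0$.
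\item[(ii)] There is $\psi$ with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$ such
that $W(\psi,A,\Lambda)$, with a single dual system, gives an atomic decomposition
of all anisotropic Besov and Triebel-Lizorkin spaces
($\alpha\in\R$, $0<p,q\le\infty$).
\item[(iii)] $W(\psi,A,\Lambda)$ is a frame of $L^2(\R^d)$ for some admissible
$\psi\in L^2(\R^d)$.
\end{itemize}
\end{theoA}

Atomic decomposition has the same meaning as in \cite{cmr13}; see Definition
\ref{def_ad}. For every $A$, condition (i) is strictly weaker than the hypothesis
of \cite{cmr13}. It holds for $A=-2$ and $\Lambda=\N$, and, when $A$ is twice an
irrational rotation of the plane, for the lattice points in an arbitrarily thin
sector (Remark \ref{rem_examples}).

The second result drops the product structure of the nodes. If $A=e^B$ with $B$
real, the operators $f\mapsto\abs{\det A}^{-s/2}f(A^{-s}\cdot-x)$ form a group
parametrized by $(s,x)\in\R\times\R^d$. A subset of this group is
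\emph{well-spread} if it is relatively separated and relatively dense with respect
to left translations.

\begin{theoB}
Let $A=e^B$ be expansive, let $\Gamma$ be any well-spread subset of this group,
and let $\nu\ge1$. There is $\psi\in C_c^\infty(\R^d)$ such that
\begin{align*}
\big\{\abs{\det A}^{-s/2}\psi(A^{-s}\cdot-\lambda)\ \big|\ (s,\lambda)\in\Gamma\big\},
\end{align*}
with a single dual system of molecules, gives an atomic decomposition of all
anisotropic Besov and Triebel-Lizorkin spaces with $\abs\alpha\le\nu$ and
$1/\nu\le p,q\le\infty$.
\end{theoB}

The hypothesis is necessary for windows with enough vanishing moments (Lemma
\ref{lemma_nec}). Thus, once the window may depend on the nodes, no density
threshold remains. Gabor systems behave differently: there, Schwartz windows
require lower density greater than $1$ (see \cite{lmz26} for the existence problem).

For integer scales the same statement holds for every expansive $A$ (Theorem
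\ref{th_compact}). This also strengthens the compactly supported decomposition in
\cite{cmr13}, which concerns unweighted Triebel-Lizorkin spaces with
$1\le p,q<\infty$ and does not provide dual molecules.

\subsection{Technical overview}
In \cite{cmr13}, Beurling's balayage \cite{be66} rewrites each atom of the
$\varphi$-transform \cite{frja90} in terms of irregular atoms of the same scale.
When $\Lambda$ has arbitrarily large holes, several scales must be combined. The
usual way to control the resulting dual system would be a Wiener-type lemma, but
stability in $L^2$ does not imply the existence of dual molecules for wavelets
\cite{tch87}; see the discussion in \cite{rvv21}.

We prove that stability in each of the spaces $\dot B^{\alpha,\infty}_\infty$
does imply it (Theorem \ref{th_criterion}). The key is a family of weights on the
affine group that grow in every direction and yet are dominated, on large compact
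sets, by a multiple of an exponential of the scale. The surrounding ideas are
known. The duality between sampling and balayage and the use of limits of
translates are Beurling's. The cut-off argument is Sj\"ostrand's \cite{sj95}; see
\cite{te10,gor15} for left inverses in settings of polynomial growth. The passage
from each order of decay to all orders follows Arens \cite{ar58}.

What remains are estimates in the supremum norm. For integer scales, one of
finitely many scales occupies a fixed proportion of any large cube, and we
propagate smallness from there with a Remez inequality, in the spirit of
\cite{ko01,yo11}. For real scales we use a window that varies slowly both in
position and in scale.

\subsection{Organization}
Section \ref{sec:cons} describes the nodes and the windows, and Section
\ref{sec:spaces} recalls the function spaces. Section \ref{sec:bal} proves the
criterion for dual molecules. Theorem A is proved in Section \ref{sec:band} and
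Theorem B in Section \ref{sec:compact}. Section \ref{sec:ext} lists what is left open.

\section{Time-scale nodes and the construction of the windows}
\label{sec:cons}
Throughout, $A$ is expansive and $\Delta:=\abs{\det A}$. The set of scales $\Sc$
is either $\Z$ or, if $A=e^B$ with $B$ real, $\R$; in the latter case
$A^s:=e^{sB}$. We fix $b,b_0>0$ such that
\begin{align*}
\norm{A^s}\le e^{b\abs s}\quad(s\in\Sc),\qquad
\norm{A^{-s}}\lesssim e^{-b_0s}\quad(s\ge0).
\end{align*}
We write $T_xf=f(\cdot-x)$, $D_{A^s}f=\Delta^{-s/2}f(A^{-s}\cdot)$ and
$\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$.

\subsection{The affine group}
Let $G:=\Sc\times\R^d$, with product $(s,x)(t,y)=(s+t,A^{-t}x+y)$ and identity
$\one=(0,0)$. Then $\pi(s,x):=D_{A^s}T_x=T_{A^sx}D_{A^s}$ is a unitary
representation. For $g=(s,x)$ we put $s(g):=s$ and $f_g:=\pi(g)f$.

A set $\Gamma\subseteq G$ is \emph{relatively separated} if
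$\sup_g\#(\Gamma\cap gU)<\infty$ for every compact $U$. It is \emph{relatively
dense} if, for some compact $U$, it meets every $gU$. It is \emph{well-spread} if
it is both. The \emph{translates} $g\Gamma$ inherit these properties with the same
constants. The model example is $\Gamma_0:=\Z\times\Z^d$. The sets $\kappa U_0$,
$\kappa\in\Gamma_0$, partition $G$, where
\begin{align*}
U_0:=\{(t,A^{-t}u)\mid t\in\Sc\cap[0,1),\ u\in[0,1)^d\}.
\end{align*}

\begin{lemma}
\label{lemma_product}
Let $\Sc=\Z$. The set $\Z\times\Lambda$ is well-spread in $G$ if and only if
$\Lambda$ satisfies condition (i) of Theorem A.
\end{lemma}
\begin{proof}
We have $(j,x)^{-1}(\Z\times\Lambda)=\{(m,\lambda-A^{-m}x)\mid m\in\Z,\lambda\in\Lambda\}$.
Hence the two notions of relative separation agree. Relative density in $G$ means
that there are $N,R$ such that every $x$ satisfies $\abs{\lambda-A^{-m}x}\le R$
for some $\lambda\in\Lambda$ and $\abs m\le N$. Equivalently,
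$\bigcup_{\abs m\le N}A^m\Lambda$ is relatively dense for some $N$. Now apply $A^N$.
\end{proof}

Identify $g=(s,x)$ with the matrix
$\left(\begin{smallmatrix}A^s&A^sx\\0&1\end{smallmatrix}\right)$ and let
$w(g):=\max\{\norm g,\norm{g^{-1}}\}$. Then $w(gh)\le w(g)w(h)$,
$w(g^{-1})=w(g)$, $w(\one)=1$, and
\begin{align}
\label{eq_w}
\max\{\Delta^{\abs s/d},\abs x\}\le w(s,x)\le2e^{b\abs s}(1+\abs{A^sx}).
\end{align}
In particular the sets $\{w\le R\}$ are compact. Since
$w(j,k)^{d+2}\ge\Delta^{\abs j/d}\max\{1,\abs k\}^{d+1}$, and $w\approx w(\kappa)$
on $\kappa U_0$, every relatively separated $\Gamma$ satisfies
\begin{align}
\label{eq_sum}
\sup_{g\in G}\sum_{\gamma\in\Gamma}w(g^{-1}\gamma)^{-d-2}<\infty.
\end{align}

\subsection{The windows}
We fix a reference window $\varphi$ such that
\begin{align}
\label{eq_phi}
0\le\hat\varphi\in C_c^\infty\big((-\tfrac12,\tfrac12)^d\setminus\{0\}\big),\qquad
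\sum_{j\in\Z}\hat\varphi((A^*)^j\xi)^2=1\quad(\xi\ne0).
\end{align}
Then $\Phi:=\{\varphi_\kappa\}_{\kappa\in\Gamma_0}$ is a Parseval frame of $L^2(\R^d)$.

Let $\Gamma$ meet every $gU$, with $U$ compact. A point $(s,\lambda)=(0,y)(s,u)$
satisfies $A^s\lambda-y=A^su$. So the points of $(0,y)U$ have $s$ and
$A^s\lambda-y$ bounded independently of $y$. For $\Sc=\Z$ this allows the
following recipe.
\begin{itemize}
\item Choose an integer $N\ge0$ and $\rho>0$ such that, for every $y\in\R^d$, every
translate of $\Gamma$ contains a point $(m,\lambda)$ with $\abs m\le N$ and
$\abs{A^m\lambda-y}<\rho/2$.
\item Choose $\omega\in C_c^\infty(\R^d\setminus\{0\})$ without zeros on
$\bigcup_{\abs m\le N}(A^*)^m\supp\hat\varphi$.
\item Choose $J\in\N$ so large that the functions $\omega((A^*)^{J+m}\cdot)$,
$\abs m\le N$, are supported in the ball $\abs\xi\le c_d(2N+1)^{-2}\rho^{-1}$.
Here $c_d$ is the constant of Lemma \ref{lemma_remez}.
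\item Define $\psi$ by $\hat\psi:=\omega((A^*)^J\cdot)$.
\end{itemize}
We denote by $\mathcal W(A,\Gamma)$ the class of windows obtained in this way. It
is not empty, because $A$ is expansive, and the recipe uses $\Gamma$ only through
$N$ and $\rho$.

For $\Sc=\R$ we use instead, with $K$ and $t_0$ large,
\begin{align}
\label{eq_gauss}
\psi:=\int_\R e^{-(t-t_0)^2/K^2}D_{A^t}\varphi\,dt.
\end{align}

\section{Anisotropic Besov-Triebel-Lizorkin spaces}
\label{sec:spaces}
\subsection{Function and sequence spaces}
Let $\So$ be the space of Schwartz functions all of whose moments vanish. Its dual
is $\mathcal S'/\mathcal P$. Fix a measure $\mu$ that is doubling with respect to
the quasi-norm of $A$ \cite{bo05}, for instance Lebesgue measure. For
$\alpha\in\R$, $0<p,q\le\infty$ and
$F_j:=\Delta^{-j(\alpha+1/2)}\abs{f*D_{A^j}\varphi}$, one sets
\begin{align*}
\norm f_{\dot B^{\alpha,q}_p}:=\big\|(\norm{F_j}_{L^p(\mu)})_{j\in\Z}\big\|_{\ell^q},
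\qquad
\norm f_{\dot F^{\alpha,q}_p}:=\big\|\norm{(F_j)_{j\in\Z}}_{\ell^q}\big\|_{L^p(\mu)},
\end{align*}
with the Carleson-type modification of \cite{bo07} for $\dot F^{\alpha,q}_\infty$.
We write $\Esp$ for any of these spaces. The family of those with
$\abs\alpha\le\nu$ and $1/\nu\le p,q\le\infty$ is denoted by $\mathcal R_\nu$.

The sequence space $\esp(\Gamma_0)$ is obtained on replacing
$\abs{f*D_{A^j}\varphi}$ by $\sum_k\abs{a_{j,k}}\chi_{I_{j,k}}$, where
$I_{j,k}=A^j([0,1)^d+k)$. A relatively separated $\Gamma$ splits into finitely
many sets with at most one point in each $\kappa U_0$. A sequence on $\Gamma$ thus
gives finitely many sequences on $\Gamma_0$, and its norm in $\esp(\Gamma)$ is the
sum of their norms. For $\Gamma=\Z\times\Lambda$ this is the definition in \cite{cmr13}.

\subsection{Molecules and atomic decompositions}
Let $\Mol_n$ be the Banach space of those $f\in C^n(\R^d)$ whose moments vanish up
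to order $n$ and for which
\begin{align*}
\norm f_{(n)}:=\max_{\abs\beta\le n}\sup_x(1+\abs x)^{n+d+1}\abs{\partial^\beta f(x)}<\infty.
\end{align*}
Thus $\So=\bigcap_n\Mol_n$. A family $\{m_\gamma\}_{\gamma\in\Gamma}$, not
necessarily generated by one function, is a \emph{set of $n$-molecules} if
$\{\pi(\gamma)^{-1}m_\gamma\}_\gamma$ is bounded in $\Mol_n$. The next estimates
are standard.

\begin{lemma}
\label{lemma_decay}
\begin{itemize}
\item[(a)] For every $n$ there is $l$ such that
$\norm{f_g}_{(n)}\lesssim w(g)^l\norm f_{(n)}$ on $\Mol_n$.
\item[(b)] For every $l$ there is $n$ such that
$\abs{\ip{f_g}{\theta_h}}\lesssim w(g^{-1}h)^{-l}\norm f_{(n)}\norm\theta_{(n)}$
for $f,\theta\in\Mol_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the chain rule and the bound
$1+\abs z\lesssim w(s,x)(1+\abs{A^{-s}z-x})$. In (b), by unitarity and symmetry we
may assume that $g=\one$ and $h=(s,x)$ with $s\le0$. With $y=A^sx$,
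\begin{align*}
\ip f{\theta_h}=\Delta^{s/2}\int f(y+A^su)\overline{\theta(u)}\,du.
\end{align*}
Let both norms be $1$. Subtracting the Taylor polynomial of degree $n-1$ of $f$ at
$y$ bounds the integral by $Ce^{-b_0n\abs s}$. The inequality
$1+\abs y\lesssim(1+\abs{y+A^su})(1+\abs u)$ bounds it by $C(1+\abs y)^{-n}$. Take
the geometric mean and use \eqref{eq_w}.
\end{proof}

We quote the following from Bownik and Ho \cite[Sections 3 and 5]{bo05,boho06,bo07}.
The reduction to molecules with Euclidean decay is in \cite[Theorem 3]{cmr13}. The
orders of decay, smoothness and cancellation required in those papers are explicit
and stay bounded on $\mathcal R_\nu$.

\begin{theo}[Bownik, Ho]
\label{th_bownik}
For every $\nu\ge1$ there is $n_0$ such that the following holds for each
$\Esp\in\mathcal R_\nu$.
\begin{itemize}
\item[(a)] If $f\in\Esp$, then $(\ip f{\varphi_\kappa})_\kappa\in\esp(\Gamma_0)$
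and $f=\sum_\kappa\ip f{\varphi_\kappa}\varphi_\kappa$ in $\mathcal S'/\mathcal P$.
\item[(b)] If $\{m_\kappa\}_{\kappa\in\Gamma_0}$ is a set of $n_0$-molecules, then
the analysis map $f\mapsto(\ip f{m_\kappa})_\kappa$ and the synthesis map
$a\mapsto\sum_\kappa a_\kappa m_\kappa$ are bounded between $\Esp$ and
$\esp(\Gamma_0)$. The series converges in $\mathcal S'/\mathcal P$, and in norm if
$p,q<\infty$.
\end{itemize}
Here the pairing with a molecule is
$\ip fm:=\sum_{\kappa\in\Gamma_0}\ip f{\varphi_\kappa}\ip{\varphi_\kappa}m$.
\end{theo}

Part (b) extends to every relatively separated $\Gamma$. Indeed, by Lemma
\ref{lemma_decay}(a), a molecule at $\gamma\in\kappa U_0$ is also a molecule at
$\kappa$, with uniform constants. We also note that there is $l_0=l_0(A,\mu,\nu)$ with
\begin{align}
\label{eq_growth}
\abs{\ip f{\varphi_\kappa}}\le C_f\,w(\kappa)^{l_0}\qquad(f\in\Esp\in\mathcal R_\nu).
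\end{align}
This is because
$\norm a_\esp\gtrsim\Delta^{-j(\alpha+1/2)}\mu(I_{j,k})^{1/p}\abs{a_{j,k}}$, and
doubling gives $\mu(I_{j,k})\gtrsim w(j,k)^{-C}$.

\begin{deff}
\label{def_ad}
The system $\Psi=\{\psi_\gamma\}_{\gamma\in\Gamma}$ gives an \emph{atomic
decomposition} of $\Esp$, with dual system
$\tilde\Psi=\{\tilde\psi_\gamma\}_{\gamma\in\Gamma}$, if $\Gamma$ is relatively
separated, the analysis and synthesis maps of both families are bounded between
$\Esp$ and $\esp(\Gamma)$, and
\begin{align}
\label{eq_exp}
f=\sum_{\gamma\in\Gamma}\ip f{\tilde\psi_\gamma}\psi_\gamma
=\sum_{\gamma\in\Gamma}\ip f{\psi_\gamma}\tilde\psi_\gamma\qquad(f\in\Esp),
\end{align}
with convergence as in Theorem \ref{th_bownik}. The dual system need not be
generated by one function.
\end{deff}
Both coefficient sequences then have $\esp(\Gamma)$-norm equivalent to $\norm f_\Esp$.

\section{Balayage across scales}
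\label{sec:bal}
In this section $\Sc$ is $\Z$ or $\R$, the set $\Gamma\subseteq G$ is relatively
separated, and $\Psi=\{\psi_\gamma\}_{\gamma\in\Gamma}$.

\subsection{Balayage matrices}
For a matrix $M$ indexed by two relatively separated sets, and $l\ge0$, let
\begin{align*}
\norm M_l:=\sup_g\sum_h\abs{M_{g,h}}\,w(g^{-1}h)^l.
\end{align*}
These norms are complete and satisfy $\norm{MM'}_l\le\norm M_l\norm{M'}_l$. A
matrix with finite norm acts on bounded families in $L^2$, written as columns. We
shall use
\begin{align*}
X_{\gamma,\kappa}:=\ip{\psi_\gamma}{\varphi_\kappa},\qquad
Q_{\kappa,\kappa'}:=\ip{\varphi_\kappa}{\varphi_{\kappa'}},
\end{align*}
so that $\Psi=X\Phi$ and $\Phi=Q\Phi$. By Lemma \ref{lemma_decay}(b) and
\eqref{eq_sum}, for every $l$ we have $\norm Q_l<\infty$, and
\begin{align}
\label{eq_X}
\norm X_l\lesssim\norm\psi_{(n)}\quad\mbox{for $\psi\in\Mol_n$, if $n$ is large enough.}
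\end{align}

\begin{deff}
A \emph{balayage matrix of order $l$} for $\Psi$ is a $\Gamma_0\times\Gamma$ matrix
$M$ with $\norm M_l<\infty$ and $M\Psi=\Phi$.
\end{deff}
Pairing the identity $M\Psi=\Phi$ with $\Phi$ gives $MX=Q$.

\begin{lemma}
\label{lemma_dual}
Given $n$ and $\nu$, there are $l$ and $n'\ge n$ with the following property. If
$\psi\in\Mol_{n'}$ and $M$ is a balayage matrix of order $l$ for $\Psi$, then
\begin{align*}
\tilde\psi_\gamma:=\sum_{\kappa\in\Gamma_0}\overline{M_{\kappa,\gamma}}\,\varphi_\kappa
\qquad(\gamma\in\Gamma)
\end{align*}
is a set of $n$-molecules, and $\Psi,\tilde\Psi$ give an atomic decomposition of
every $\Esp\in\mathcal R_\nu$.
\end{lemma}
\begin{proof}
We may assume $n\ge n_0$. Since
$\abs{M_{\kappa,\gamma}}\le\norm M_l\,w(\gamma^{-1}\kappa)^{-l}$, Lemma
\ref{lemma_decay}(a) and \eqref{eq_sum} show that for large $l$ the series
$\pi(\gamma)^{-1}\tilde\psi_\gamma=\sum_\kappa\overline{M_{\kappa,\gamma}}\varphi_{\gamma^{-1}\kappa}$
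converges absolutely in $\Mol_n$, with a bound independent of $\gamma$. By Theorem
\ref{th_bownik} the four operators in Definition \ref{def_ad} are bounded.

Take also $l\ge l_0+d+2$, and $n'$ so large that
$\abs{X_{\gamma,\kappa}}\lesssim w(\gamma^{-1}\kappa)^{-l}$. By \eqref{eq_sum}, the
matrices of absolute values of $M,X,Q$, and their transposes, map sequences that
are $O(w^{l_0})$ to sequences of the same kind.

Let $f\in\Esp$ and $\theta\in\So$, and form the row vectors
$a=(\ip f{\varphi_\kappa})_\kappa$ and $z=(\ip\theta{\varphi_\kappa})_\kappa$. The
first satisfies \eqref{eq_growth}, and the second decays faster than any power of
$w$. So all the sums below converge absolutely. Since $aQ=a$, we have
$\ip f{\tilde\psi_\gamma}=(aQM)_\gamma=(aM)_\gamma$. Also
$\ip f{\psi_\gamma}=(aX^*)_\gamma$, and the same formulas hold for $\theta$ and
$z$. From $MX=Q=Q^*$ we get
\begin{align*}
\ip f\theta=aQz^*=(aM)(Xz^*)=(aX^*)(M^*z^*).
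\end{align*}
These are the two expansions \eqref{eq_exp}, tested against $\theta$.
\end{proof}

\begin{lemma}
\label{lemma_all}
Let $\psi\in\So$. If $\Psi$ has a balayage matrix of each order, then it has one
that is of all orders at once.
\end{lemma}
\begin{proof}
Let $M$ and $L$ be balayage matrices of orders $l+1$ and $l+2$. Let $M^R$ be
obtained from $M$ by keeping only the entries with $w(\kappa^{-1}\gamma)\le R$. All
the norms of $M^R$ are finite, and $\norm{M-M^R}_l\le\norm M_{l+1}/R$. Put
\begin{align*}
M':=M^R+(Q-M^RX)L.
\end{align*}
Then $\norm{M'}_{l+2}<\infty$ and $M'\Psi=M^R\Psi+Q\Phi-M^RX\Phi=\Phi$. Since
$Q=MX$, we have $M'-M=(M-M^R)(XL-I)$. Hence $\norm{M'-M}_l\to0$ as $R\to\infty$.

By induction there are balayage matrices $M^{(l)}$ of order $l+1$ with
$\norm{M^{(l+1)}-M^{(l)}}_l\le2^{-l}$. For each $k$ the sequence
$(M^{(l)})_{l\ge k}$ converges in $\norm\cdot_k$. The common limit is the required matrix.
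\end{proof}

\subsection{Stability in the supremum norm}
For $\sigma\in\R$ and $f,\psi\in\So$ define the finite quantities
\begin{align*}
[f]_\sigma:=\sup_{g\in G}e^{-\sigma s(g)}\abs{\ip f{\varphi_g}},\qquad
[f]_{\sigma,\Gamma}:=\sup_{\gamma\in\Gamma}e^{-\sigma s(\gamma)}\abs{\ip f{\psi_\gamma}}.
\end{align*}
For $\theta\in\So$, the expansion
$\theta_g=\sum_\kappa\ip\theta{\varphi_\kappa}\varphi_{g\kappa}$ gives
\begin{align}
\label{eq_dom}
\abs{\ip f{\theta_g}}\le C_\theta\,e^{\sigma s(g)}[f]_\sigma,
\end{align}
with a constant that is uniform for $\sigma$ in bounded sets.

\begin{deff}
$\Psi$ is \emph{$\sigma$-stable} if $[f]_\sigma\le C[f]_{\sigma,\Gamma}$ for some
$C$ and all $f\in\So$.
\end{deff}

If $\sigma=(\alpha+1/2)\log\Delta$, this is a lower bound for the analysis map on
$\dot B^{\alpha,\infty}_\infty$, tested on $\So$. Indeed, $[f]_{\sigma,\Gamma}$ is
equivalent to the norm of $(\ip f{\psi_\gamma})_\gamma$ in the corresponding
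sequence space, and expanding $\varphi_g$ in the frame $\Phi$ shows that
$[f]_\sigma\approx\norm f_{\dot B^{\alpha,\infty}_\infty}$. Note that
\begin{align}
\label{eq_cov}
[f_g]_\sigma=e^{-\sigma s(g)}[f]_\sigma,\qquad
[f_g]_{\sigma,g\Gamma}=e^{-\sigma s(g)}[f]_{\sigma,\Gamma}.
\end{align}
So stability passes to all translates of $\Gamma$ with the same constant. It can
be tested at a single point.

\begin{lemma}
\label{lemma_test}
Suppose that there are $g_0\in G$ and $C$ such that
\begin{align*}
e^{-\sigma s(g_0)}\abs{\ip f{\varphi_{g_0}}}\le C[f]_{\sigma,\Gamma'}+\tfrac12[f]_\sigma
\end{align*}
for all $f\in\So$ and all translates $\Gamma'$ of $\Gamma$. Then $\Psi$ is $\sigma$-stable.
\end{lemma}
\begin{proof}
Apply the hypothesis to $f_g$ and $g\Gamma$, use \eqref{eq_cov}, and take the
supremum over $g$. This gives $[f]_\sigma\le C[f]_{\sigma,\Gamma}+\frac12[f]_\sigma$.
\end{proof}

\begin{theo}
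\label{th_criterion}
Let $\psi\in\So$ and let $\Gamma\subseteq G$ be relatively separated.
\begin{itemize}
\item[(a)] Let $l\ge1$. If $\Psi$ is $\sigma$-stable for each $\abs\sigma\le2bl$,
then $\Psi$ has a balayage matrix of order $l$.
\item[(b)] $\Psi$ is $\sigma$-stable for every $\sigma\in\R$ if and only if it
gives an atomic decomposition of every space $\Esp$. In that case there is one
dual system that works for all $\Esp$ and all $\mu$, and that is a set of
$n$-molecules for every $n$.
\end{itemize}
\end{theo}

The proof uses the following weights.

\begin{lemma}
\label{lemma_weights}
Let $l\ge1$. There are functions $v_\varepsilon:G\to[1,\infty)$ and
$\sigma_\varepsilon:G\to[-2bl,2bl]$, $0<\varepsilon\le1$, such that
$v_\varepsilon\gtrsim w^l$ and, for all $g\in G$ and $h=(t,z)\in G$,
\begin{align}
\label{eq_v1}
v_\varepsilon(gh)/v_\varepsilon(g)&\le e^{2l}e^{2bl\abs t}\max\{1,\abs z\}^{2l},\\
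\label{eq_v2}
v_\varepsilon(gh)/v_\varepsilon(g)&\le
\exp\big(\sigma_\varepsilon(g)t+\varepsilon lb^2t^2+2l\abs z^\varepsilon\big).
\end{align}
\end{lemma}
\begin{proof}
For $s\in\R$ and $y\in\R^d$ let
\begin{align*}
V(s,y):=\abs y^\varepsilon+\varepsilon^{-1}\big(e^{\varepsilon bs}+e^{-\varepsilon bs}\big),
\qquad\mbox{and put}\qquad
v_\varepsilon(s,x):=V(s,A^sx)^{2l/\varepsilon}.
\end{align*}
Then $v_\varepsilon(s,x)\ge\max\{\abs{A^sx},e^{b\abs s}\}^{2l}\gtrsim w(s,x)^l$ by \eqref{eq_w}.

Let $g=(s,x)$ and $y=A^sx$, so that
$v_\varepsilon(gh)=V(s+t,y+A^{s+t}z)^{2l/\varepsilon}$. Since
$\abs\cdot^\varepsilon$ is subadditive,
\begin{align*}
V(s+t,y+A^{s+t}z)\le V(s+t,y)+e^{\varepsilon b\abs{s+t}}\abs z^\varepsilon
\le V(s+t,y)\,(1+\varepsilon\abs z^\varepsilon).
\end{align*}
The factor $(1+\varepsilon\abs z^\varepsilon)^{2l/\varepsilon}$ is bounded both by
$e^{2l}\max\{1,\abs z\}^{2l}$ and by $\exp(2l\abs z^\varepsilon)$.

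Next, $\abs{\partial_sV}\le\varepsilon bV$ and $\partial_s^2V\le\varepsilon^2b^2V$.
So $\ell(t):=\frac{2l}\varepsilon\log V(s+t,y)$ satisfies $\abs{\ell'}\le2bl$ and
$\ell''\le2\varepsilon lb^2$. Set $\sigma_\varepsilon(g):=\ell'(0)$. Then
$\ell(t)-\ell(0)$ is at most $2bl\abs t$, and at most
$\sigma_\varepsilon(g)t+\varepsilon lb^2t^2$. Both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_criterion}]
(a) We claim that there are $\varepsilon$ and $C$ such that
\begin{align}
\label{eq_claim}
\sup_{g\in G}\frac{\abs{\ip f{\varphi_g}}}{v_\varepsilon(g)}
\le C\sup_{\gamma\in\Gamma'}\frac{\abs{\ip f{\psi_\gamma}}}{v_\varepsilon(\gamma)}
\end{align}
for all $f\in\So$ and all translates $\Gamma'$ of $\Gamma$.

\emph{Step 1: a limit of translates.} Suppose that the claim fails. For each $n$
there are then $f^{(n)}\in\So$ and a translate $\Gamma'_n$ such that, with
$\varepsilon=1/n$, the left supremum equals $1$ and the right one is less than
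$1/n$. Choose $g_n$ at which the left quotient is at least $1/2$, and set
\begin{align*}
u^{(n)}:=\frac{\pi(g_n)^{-1}f^{(n)}}{v_{1/n}(g_n)},\qquad
\Gamma_n:=g_n^{-1}\Gamma'_n,\qquad
r_n(h):=\frac{v_{1/n}(g_nh)}{v_{1/n}(g_n)}.
\end{align*}
Then, for $h\in G$ and $\gamma\in\Gamma_n$,
\begin{align*}
\abs{\ip{u^{(n)}}\varphi}\ge\tfrac12,\qquad
\abs{\ip{u^{(n)}}{\varphi_h}}\le r_n(h),\qquad
\abs{\ip{u^{(n)}}{\psi_\gamma}}\le r_n(\gamma)/n.
\end{align*}
By \eqref{eq_v1} and \eqref{eq_w}, $r_n\le Cw^{l_1}$ with $C$ and $l_1$ independent
of $n$. Along a subsequence, $\sigma_{1/n}(g_n)\to\sigma\in[-2bl,2bl]$ and
$\ip{u^{(n)}}{\varphi_\kappa}\to a_\kappa$ for every $\kappa\in\Gamma_0$. By \eqref{eq_v2},
\begin{align}
\label{eq_a}
\abs{a_\kappa}\le e^{2l}e^{\sigma s(\kappa)}.
\end{align}
Let $u:=\sum_\kappa a_\kappa\varphi_\kappa\in\mathcal S'/\mathcal P$. For
$\theta\in\So$ and $k=l_1+d+2$, Lemma \ref{lemma_decay}(b) gives
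\begin{align*}
\abs{\ip{u^{(n)}-u}{\theta_h}}\lesssim
w(h)^k\sum_\kappa\abs{\ip{u^{(n)}}{\varphi_\kappa}-a_\kappa}\,w(\kappa)^{-k}.
\end{align*}
The sum tends to $0$ by dominated convergence. Therefore
\begin{align}
\label{eq_u}
\abs{\ip u\varphi}\ge\tfrac12,\qquad
\sup_{\gamma\in\Gamma_n\cap U}\abs{\ip u{\psi_\gamma}}\longrightarrow0
\quad\mbox{for every compact }U\subseteq G.
\end{align}

\emph{Step 2: a cut-off.} Let $\eta_R:=\max\{0,1-R^{-1}\log w\}$. This function
has compact support, $\eta_R(\one)=1$, and
$\abs{\eta_R(\kappa)-\eta_R(h)}\le R^{-1}\log w(h^{-1}\kappa)$. The finite sum
$u^R:=\sum_\kappa\eta_R(\kappa)a_\kappa\varphi_\kappa$ belongs to $\So$. For
$\theta\in\{\varphi,\psi\}$ and $h\in G$, \eqref{eq_a} gives
\begin{align*}
\abs{\ip{u^R}{\theta_h}-\eta_R(h)\ip u{\theta_h}}
&\le\frac{e^{2l}e^{\sigma s(h)}}R\sum_\kappa\log w(h^{-1}\kappa)\,
e^{\sigma s(h^{-1}\kappa)}\abs{\ip{\varphi_\kappa}{\theta_h}}\\
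&\le\frac{C_1}R\,e^{\sigma s(h)},
\end{align*}
where $C_1$ is independent of $R$ and $h$, by Lemma \ref{lemma_decay}(b) and \eqref{eq_sum}.

With $\theta=\varphi$ and $h=\one$ we get $[u^R]_\sigma\ge\frac12-C_1/R$. With
$\theta=\psi$ and \eqref{eq_u} we get $\limsup_n[u^R]_{\sigma,\Gamma_n}\le C_1/R$.
All the $\Gamma_n$ have the same $\sigma$-stability constant $C_\sigma$, so
$\frac12-C_1/R\le C_\sigma C_1/R$. This is false for large $R$, and
\eqref{eq_claim} is proved.

\emph{Step 3: duality.} Fix $\kappa\in\Gamma_0$ and apply \eqref{eq_claim} to
$\Gamma'=\kappa^{-1}\Gamma$. Since $v_\varepsilon\gtrsim w^l$,
\begin{align*}
\abs{\ip f\varphi}\le C_2\sup_{\gamma\in\Gamma}
w(\kappa^{-1}\gamma)^{-l}\abs{\ip f{\psi_{\kappa^{-1}\gamma}}}\qquad(f\in\So),
\end{align*}
with $C_2$ independent of $\kappa$. The sequence on the right lies in
$c_0(\Gamma)$. By the Hahn-Banach theorem there are numbers $M_{\kappa,\gamma}$ such that
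\begin{align*}
\sum_\gamma\abs{M_{\kappa,\gamma}}w(\kappa^{-1}\gamma)^l\le C_2,\qquad
\ip f\varphi=\sum_\gamma\overline{M_{\kappa,\gamma}}\ip f{\psi_{\kappa^{-1}\gamma}}
\quad(f\in\So).
\end{align*}
As $\So$ is dense in $L^2$, we have
$\varphi=\sum_\gamma M_{\kappa,\gamma}\psi_{\kappa^{-1}\gamma}$. Applying
$\pi(\kappa)$ gives $M\Psi=\Phi$.

(b) If $\Psi$ is $\sigma$-stable for all $\sigma$, then (a) and Lemma
\ref{lemma_all} give a balayage matrix of all orders. Lemma \ref{lemma_dual}
applies to this one matrix for all $n$, $\nu$ and $\mu$. Conversely, the norm
equivalence in $\dot B^{\alpha,\infty}_\infty$ implies $\sigma$-stability for
$\sigma=(\alpha+1/2)\log\Delta$.
\end{proof}

\section{Bandlimited non-uniform wavelets}
\label{sec:band}
\subsection{Propagation of smallness}
We use two facts about a real polynomial $S\not\equiv0$ of degree at most $k$ on $\R^d$.
\begin{itemize}
\item (Wongkew \cite{wo93}.) If $k\varepsilon\le R$, the points of a ball of radius
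$R$ that lie within distance $\varepsilon$ of $\{S=0\}$ form a set of measure at
most $C_dk\varepsilon R^{d-1}$.
\item (Brudnyi and Ganzburg \cite{brga73}.) If $\Omega$ is a convex body and
$E\subseteq\Omega$ has positive measure, then
$\sup_\Omega\abs S\le(4d\abs\Omega/\abs E)^k\sup_E\abs S$.
\end{itemize}
The first half of the next proof is a case of Yomdin's Remez inequality for
discrete sets \cite{yo11}, and follows his argument.

\begin{lemma}
\label{lemma_remez}
There is $c_d>0$, and for each $0<\delta\le1$ an integer $L$, with the following
property. Let $\rho>0$ and $n\ge1$. Divide $\Omega_n:=[-Ln\rho/2,Ln\rho/2]^d$ into
$(Ln)^d$ closed cubes of side $\rho$, and let $Z\subseteq\Omega_n$ meet at least
$\delta(Ln)^d$ of them. Then every bounded $F$ with spectrum in the ball
$\abs\xi\le c_d\delta^2/\rho$ satisfies
\begin{align*}
\sup_{\Omega_n}\abs F\le(8d/\delta)^n\sup_Z\abs F+2^{-n}\norm F_\infty.
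\end{align*}
\end{lemma}
\begin{proof}
We first show that a complex polynomial $P$ of degree at most $n$ satisfies
\begin{align}
\label{eq_remez}
\sup_{\Omega_n}\abs P\le(8d/\delta)^n\sup_Z\abs P.
\end{align}
Let $a:=\sup_Z\abs P$ and $S:=\abs P^2-a^2$. We may assume $S\not\equiv0$. For
$L\ge4$, apply Wongkew's bound with $k=2n$, $\varepsilon=2\sqrt d\rho$ and
$R=\sqrt dLn\rho$. The small cubes that meet $\{S=0\}$ have total measure at most
$C_d'\abs{\Omega_n}/L$. This is at most $\delta\abs{\Omega_n}/2$ for
$L:=\lceil\max\{4,2C_d'\}/\delta\rceil$.

A small cube that meets $Z$ but not $\{S=0\}$ lies in $\{S<0\}$, by connectedness.
So $\abs P\le a$ on a subset of $\Omega_n$ of measure at least
$\delta\abs{\Omega_n}/2$. The Brudnyi-Ganzburg inequality for $\abs P^2$ gives \eqref{eq_remez}.

Now let $r:=c_d\delta^2/\rho$, and let $P$ be the Taylor polynomial of degree $n-1$
of $F$ at $0$. By Bernstein's inequality and $n!\ge(n/e)^n$,
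\begin{align*}
\abs{F(y)-P(y)}\le\frac{(2\pi r\abs y)^n}{n!}\norm F_\infty
\le(\pi e\sqrt d\,Lr\rho)^n\norm F_\infty\qquad(y\in\Omega_n).
\end{align*}
Since $L\delta$ is bounded in terms of $d$, we can choose $c_d$ so that
$\pi e\sqrt d\,Lr\rho\le\delta/(32d)$. Replacing $P$ by $F$ on both sides of
\eqref{eq_remez} then costs at most $2\cdot4^{-n}\norm F_\infty\le2^{-n}\norm F_\infty$.
\end{proof}

\subsection{Sufficiency}
The following theorem allows a different set of translations at each scale.

\begin{theo}
\label{th_band}
Let $\Sc=\Z$, let $\Gamma\subseteq G$ be well-spread, and let
$\psi\in\mathcal W(A,\Gamma)$. There is a family $\tilde\Psi$, which is a set of
$n$-molecules for every $n$, such that $\Psi,\tilde\Psi$ give an atomic
decomposition of every space $\Esp$, for all $\alpha\in\R$, $0<p,q\le\infty$ and
all doubling measures $\mu$.
\end{theo}
\begin{proof}
By Theorem \ref{th_criterion} it suffices to verify the hypothesis of Lemma
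\ref{lemma_test} for each $\sigma\in\R$. We use the notation of the recipe in
Section \ref{sec:cons} and take $g_0=(J,0)$. Let $f\in\So$ and let $\Gamma'$ be a
translate of $\Gamma$.

For $\abs m\le N$, the Fourier transform of $D_{A^m}\psi$ has no zeros on the
support of that of $D_{A^J}\varphi$. Hence $D_{A^J}\varphi=u_m*D_{A^m}\psi$ for a
Schwartz function $u_m$. With $F_m(y):=\ip f{T_yD_{A^m}\psi}$ we obtain
\begin{align}
\label{eq_anym}
\ip f{\varphi_{g_0}}=\int\overline{u_m(y)}F_m(y)\,dy\qquad\mbox{for each }\abs m\le N.
\end{align}
The spectrum of $F_m$ lies in $\abs\xi\le c_d\delta^2/\rho$, where
$\delta:=1/(2N+1)$. By \eqref{eq_dom}, $\norm{F_m}_\infty\lesssim[f]_\sigma$. If
$(m,\lambda)\in\Gamma'$, then
$\abs{F_m(A^m\lambda)}\le e^{\abs\sigma N}[f]_{\sigma,\Gamma'}$.

Fix $n$ and consider the cube $\Omega_n$ of Lemma \ref{lemma_remez}. Each of its
small cubes contains a point $A^m\lambda$ with $(m,\lambda)\in\Gamma'$ and
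$\abs m\le N$. So one value of $m$ serves a proportion at least $\delta$ of them.
For that $m$, Lemma \ref{lemma_remez} gives
\begin{align*}
\sup_{\Omega_n}\abs{F_m}\lesssim(8d/\delta)^n[f]_{\sigma,\Gamma'}+2^{-n}[f]_\sigma.
\end{align*}
Using \eqref{eq_anym} with the same $m$, we conclude that
\begin{align*}
e^{-\sigma J}\abs{\ip f{\varphi_{g_0}}}\le C(8d/\delta)^n[f]_{\sigma,\Gamma'}
+C\Big(2^{-n}+\max_{\abs m\le N}\int_{\R^d\setminus\Omega_n}\abs{u_m}\Big)[f]_\sigma,
\end{align*}
with $C$ independent of $n$, $f$ and $\Gamma'$. For large $n$ the coefficient of
$[f]_\sigma$ is at most $1/2$.
\end{proof}

\subsection{Necessity}
The next lemma is a homogeneous approximation argument of a known type
\cite{heku07,gr08}. We give the proof because, for integer scales, admissibility
is all that it requires. Let $n_*$ be the order given by Lemma
\ref{lemma_decay}(b) for $l=d+2$.

\begin{lemma}
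\label{lemma_nec}
Let $\Gamma\subseteq G$ and suppose that $\{\psi_\gamma\}_{\gamma\in\Gamma}$ is a
frame of $L^2(\R^d)$. Assume that $\psi\in\Mol_{n_*}$, or that $\Sc=\Z$ and $\psi$
is admissible. Then $\Gamma$ is well-spread.
\end{lemma}
\begin{proof}
We have $\abs{\ip\psi{\psi_h}}\ge\norm\psi_2^2/2$ for $h$ in a neighborhood $U$ of
$\one$. The upper frame bound, applied to $\psi_g$, bounds $\#(\Gamma\cap gU)$. So
$\Gamma$ is relatively separated. We claim that
\begin{align}
\label{eq_hap}
\sum_{\kappa\in\Gamma_0}\ \sup_{h\in\kappa U_0}\abs{\ip\varphi{\psi_h}}^2<\infty.
\end{align}
Given this, $\sum_{\gamma\in\Gamma',\,w(\gamma)>R}\abs{\ip\varphi{\psi_\gamma}}^2\to0$
as $R\to\infty$, uniformly over the translates $\Gamma'$. All translates give
frames with the same lower bound. Hence, for some $R$, they all meet $\{w\le R\}$,
and $\Gamma$ is relatively dense.

If $\psi\in\Mol_{n_*}$, then \eqref{eq_hap} follows from Lemma
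\ref{lemma_decay}(b). In the other case let $F_j(x):=\ip\varphi{D_{A^j}T_x\psi}$
and $\Sigma(F):=\sum_{k\in\Z^d}\sup_{k+[0,1)^d}\abs F^2$. We must bound
$\sum_j\Sigma(F_j)$. Note that
\begin{align*}
\hat F_j(\xi)=\Delta^{-j/2}\hat\varphi((A^*)^{-j}\xi)\,\overline{\hat\psi(\xi)}.
\end{align*}
Recall the Plancherel-P\'olya inequality $\Sigma(F)\lesssim\norm F_2^2$ for
functions with spectrum in a fixed ball. It applies to $F_j$ for $j\le0$, and gives
\begin{align*}
\sum_{j\le0}\Sigma(F_j)\lesssim
\int\hat\varphi(\xi)^2\sum_{j\le0}\abs{\hat\psi((A^*)^j\xi)}^2d\xi<\infty.
\end{align*}
For $j>0$ it applies to $F_j(A^{-j}\cdot)$. A unit cube meets a bounded number of
the sets $A^j(k+[0,1)^d)$, so $\Sigma(F_j)\lesssim\Sigma(F_j(A^{-j}\cdot))$. Thus
\begin{align*}
\sum_{j>0}\Sigma(F_j)\lesssim\sum_{j>0}\Delta^j\norm{F_j}_2^2
=\int\sum_{j>0}\hat\varphi((A^*)^{-j}\xi)^2\abs{\hat\psi(\xi)}^2d\xi\le\norm\psi_2^2.
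\end{align*}
This proves \eqref{eq_hap}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\Sc=\Z$ and $\Gamma=\Z\times\Lambda$. Lemma \ref{lemma_product} and Theorem
\ref{th_band} show that (i) implies (ii). The window in (ii) is admissible, and
for Lebesgue measure $\dot B^{0,2}_2=L^2$, with sequence space $\ell^2$. So (ii)
implies (iii). Lemmas \ref{lemma_nec} and \ref{lemma_product} show that (iii) implies (i).
\end{proof}

\begin{remark}
\label{rem_examples}
The following sets satisfy (i) and are not relatively dense.
\begin{itemize}
\item For any $A$, the set $\Z^d\setminus\bigcup_nB_n(x_n)$, where $B_n(x_n)$ is the
ball of radius $n$ about $x_n$ and $\abs{x_n}$ grows fast enough. Since $1$ is not
an eigenvalue, $A^{-1}$ moves each removed ball far from all of them, and $N=1$ works.
\item For $A=-2$, the set $\N$. It fails (i) for $A=2$.
\item For $A$ twice an irrational rotation of $\R^2$, the points of $\Z^2$ in any
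open sector. Finitely many successive rotations of a smaller sector cover all directions.
\item For $A=2$, the integers of either sign with leading decimal digit $7$,
because $\log_{10}2$ is irrational. This set fails (i) for $A=10$.
\end{itemize}
\end{remark}

\begin{remark}
In \cite{cmr13} the functions $\pi(\gamma)^{-1}\tilde\psi_\gamma$ have spectra in a
fixed compact set that avoids the origin. This cannot be achieved in Theorem A.
Suppose that it held for $A=-2$ and $\Lambda=\N$. Every $f\ne0$ with
$\hat f\in C_c^\infty(\R\setminus\{0\})$ would then satisfy
$\hat f(\xi)=\sum_jm_j(A^j\xi)\hat\psi(A^j\xi)$, with finitely many terms. Each
$m_j$ is a one-sided $L^2$ Fourier series, so it is either zero or nonzero almost
everywhere. The least $j$ with $m_j\ne0$ would give
$\max_{\supp\hat f}\abs\xi=2^{-j}\max_{\supp\hat\psi}\abs\xi$. But the left side
can be any positive number.
\end{remark}

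\section{Compactly supported wavelets on arbitrary well-spread sets}
\label{sec:compact}
\subsection{Stability for real scales}
When $\Sc=\R$, no two nodes need share a scale, and the pigeonhole step in Theorem
\ref{th_band} is not available. We interpolate in the scale variable instead. The
window \eqref{eq_gauss} belongs to $\So$ by Lemma \ref{lemma_decay}(a). It is
Gaussian so that multiplication by $e^{\sigma t}$ only shifts and rescales its profile.

\begin{lemma}
\label{lemma_real}
Let $\Sc=\R$, let $\Gamma\subseteq G$ be well-spread, and let $\sigma_0>0$. There
are $K\ge1$ and $t_0$ such that, for the window \eqref{eq_gauss}, $\Psi$ is
$\sigma$-stable for all $\abs\sigma\le\sigma_0$.
\end{lemma}
\begin{proof}
Let $\Gamma$ meet every $gU$, with $U$ compact. Consider the sets
$(0,y)(\pm N_0,0)U$ with $N_0$ large. They show that there are $N,\rho$ with the
following property: for every $y\in\R^d$, every translate $\Gamma'$ contains
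points $(s_\pm,\lambda_\pm)$ such that
\begin{align}
\label{eq_two}
-N\le s_-<0<s_+\le N,\qquad\abs{A^{s_\pm}\lambda_\pm-y}\le\rho.
\end{align}
Let $\abs\sigma\le\sigma_0$ and $f\in\So$. Constants $C$ below do not depend on
$K,t_0,\sigma,f,\Gamma'$, while $C_K$ may depend on $K$. Put
$\tau:=t_0+\sigma K^2/2$ and $c:=e^{\sigma t_0+\sigma^2K^2/4}$, so that
\begin{align}
\label{eq_square}
e^{-(t-t_0)^2/K^2}e^{\sigma t}=c\,e^{-(t-\tau)^2/K^2}.
\end{align}
Define
\begin{align*}
F(t,y):=e^{-\sigma t}\ip f{T_yD_{A^t}\varphi},\qquad
H(s,y):=c^{-1}e^{-\sigma s}\ip f{T_yD_{A^s}\psi}.
\end{align*}
Then $\abs F\le[f]_\sigma$. By \eqref{eq_dom}, applied to the derivatives of
$\varphi$, we also have $\abs{\nabla_yF(t,y)}\le C\norm{A^{-t}}[f]_\sigma$. By \eqref{eq_square},
\begin{align*}
H(s,y)=\int_\R e^{-(t-s-\tau)^2/K^2}F(t,y)\,dt.
\end{align*}
The second derivative of $e^{-t^2/K^2}$ has $L^1$-norm $C/K$, and
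$\norm{A^{-t}}\le\norm{A^{-t_0}}e^{b\abs{t-t_0}}$. So, for $\abs s\le N$,
\begin{align*}
\abs{\partial_s^2H(s,y)}\le\frac CK[f]_\sigma,\qquad
\abs{\nabla_yH(s,y)}\le C_K\norm{A^{-t_0}}[f]_\sigma.
\end{align*}
At the points in \eqref{eq_two} we have
$\abs{H(s_\pm,A^{s_\pm}\lambda_\pm)}\le c^{-1}[f]_{\sigma,\Gamma'}$. Move from
$A^{s_\pm}\lambda_\pm$ to $y$, and then interpolate linearly between $s_-$ and
$s_+$. This gives
\begin{align}
\label{eq_H}
\sup_y\abs{H(0,y)}\le c^{-1}[f]_{\sigma,\Gamma'}
+\Big(\rho\,C_K\norm{A^{-t_0}}+\frac{CN^2}K\Big)[f]_\sigma.
\end{align}

It remains to recover one value of $F$ from $H(0,\cdot)$. By \eqref{eq_square},
$c^{-1}\psi=e^{-\sigma\tau}D_{A^\tau}\zeta$, where
\begin{align*}
\hat\zeta(\xi)=\int_\R e^{-t^2/K^2-\sigma t}\Delta^{t/2}\hat\varphi((A^t)^*\xi)\,dt.
\end{align*}
Fix a compact neighborhood of $\supp\hat\varphi$ that avoids the origin. For $\xi$
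in it, only a fixed bounded interval of values of $t$ contributes. Moreover, by \eqref{eq_phi},
\begin{align*}
\int_\R\hat\varphi((A^t)^*\xi)\,dt\ge\int_\R\hat\varphi((A^t)^*\xi)^2dt=1.
\end{align*}
So on that neighborhood $\hat\zeta$ is bounded below and each of its derivatives
is bounded, uniformly in $K\ge1$ and $\abs\sigma\le\sigma_0$. Dividing
$\hat\varphi$ by $\hat\zeta$, we get $\varphi=u*\zeta$ with $\norm u_1\le C$. Therefore
\begin{align*}
e^{-\sigma\tau}\abs{\ip f{\varphi_{(\tau,0)}}}
=\Big|\int\overline{u(z)}H(0,A^\tau z)\,dz\Big|\le C\sup_y\abs{H(0,y)}.
\end{align*}
Insert \eqref{eq_H}. Choose first $K$ and then $t_0$ so large that the resulting
coefficient of $[f]_\sigma$ is at most $1/2$. Lemma \ref{lemma_test} applies with
$g_0=(\tau,0)$.
\end{proof}

\subsection{Construction of compactly supported windows}
The following statement contains Theorem B.

\begin{theo}
\label{th_compact}
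Let $\Sc$ be $\Z$ or $\R$, and let $\Gamma\subseteq G$ be well-spread. Fix a
doubling measure $\mu$, $\nu\ge1$ and $n\in\N$. There are $\psi\in C_c^\infty(\R^d)$,
with vanishing moments up to order $n$, and a set of $n$-molecules $\tilde\Psi$,
such that $\Psi,\tilde\Psi$ give an atomic decomposition of every $\Esp\in\mathcal R_\nu$.
\end{theo}
\begin{proof}
Take $l$ and $n'$ from Lemma \ref{lemma_dual}, and increase $n'$ so that
\eqref{eq_X} holds on $\Mol_{n'}$. There is $\psi^0\in\So$ such that $\Psi^0$ has a
balayage matrix $M^0$ of order $l$. This follows from Theorem
\ref{th_criterion}(a), together with the proof of Theorem \ref{th_band} if
$\Sc=\Z$, and with Lemma \ref{lemma_real} if $\Sc=\R$.

We approximate $\psi^0$ as in \cite[Lemma 1]{cmr13}. Let $\chi\in C_c^\infty$ equal
$1$ near $0$. Then $\psi^0\chi(\cdot/R)\to\psi^0$ in $\mathcal S$, so the moments
of this function tend to $0$. Subtract the corresponding combination of fixed test
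functions dual to the monomials of degree at most $n'$. This gives
$\psi\in C_c^\infty\cap\Mol_{n'}$ with $\norm{\psi-\psi^0}_{(n')}$ as small as we wish.

Let $X^0$ and $X$ be the coefficient matrices of $\Psi^0$ and $\Psi$, and put
$Y:=M^0(X^0-X)$. By \eqref{eq_X} we can arrange that $\norm Y_l<1$. Since
\begin{align*}
M^0\Psi=M^0X\Phi=M^0\Psi^0-Y\Phi=(I-Y)\Phi,
\end{align*}
the matrix $M:=\sum_{k\ge0}Y^kM^0$ is a balayage matrix of order $l$ for $\Psi$.
Lemma \ref{lemma_dual} completes the proof.
\end{proof}

\begin{coro}
Let $\Gamma\subseteq G$ and $n\ge n_*$. The set $\Gamma$ is well-spread if and only
if there is $\psi\in C_c^\infty(\R^d)$, with vanishing moments up to order $n$,
such that $\{\psi_\gamma\}_{\gamma\in\Gamma}$ gives an atomic decomposition of all
the spaces $L^p(\R^d)$, $1<p<\infty$.
\end{coro}
\begin{proof}
For Lebesgue measure, $\dot F^{0,2}_p=L^p$ \cite{bo07}. Apply Theorem
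\ref{th_compact} in one direction and Lemma \ref{lemma_nec} in the other.
\end{proof}

\section{Possible extensions}
\label{sec:ext}
For real scales we have obtained only bounded ranges of spaces. Some restriction
is natural for a compactly supported window, which has finitely many vanishing
moments. We do not know whether every well-spread subset of $\R\times\R^d$ admits
one window in $\So$ that works for the whole range. By Theorem
\ref{th_criterion}, this amounts to finding a window that is $\sigma$-stable for
every $\sigma$.

Admissibility is used in Lemma \ref{lemma_nec} to control the fine scales. We make
no claim about frames generated by non-admissible windows in $L^2$.

Finally, two quantitative questions remain. The bandwidth $c_d(2N+1)^{-2}\rho^{-1}$
has not been optimized, and for $N=0$ we do not recover Beurling's explicit constant
used in \cite{cmr13}. Also, although the windows of Section \ref{sec:cons} are
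explicit, the dual systems come from compactness and duality. An effective form of
\eqref{eq_claim} would give bounds for them and for the support of the window in
Theorem \ref{th_compact}.

\end{document}
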